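# A short proof that $s^\sharp$ is within one of a slice-torus invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daemi, Imori, Sato, Scaduto and Taniguchi used equivariant instanton theory to construct a concordance homomorphism $\tilde s$ that determines Kronheimer and Mrowka's invariant $s^\sharp$ up to an error of one. We obtain this homomorphism and its properties from ordinary singular instanton homology, by tying the knot into one strand of the trivial 3-braid in $S^1\times S^2$. Additivity comes from a pair of pants, and the comparison with $s^\sharp$ from one excision cobordism.

## 1. Introduction

Let $\mathcal C$ be the smooth concordance group and $g_4$ the slice genus. Write $U$ for the unknot and $-K$ for the concordance inverse of $K$.

Kronheimer and Mrowka [KM4] defined an integer concordance invariant $s^\sharp$ with $s^\sharp\le 2g_4$. Gong [G] showed that it is not additive, wrote it as a sum $s^\sharp_++s^\sharp_-$, and estimated it for quasipositive knots. The main theorem of Daemi, Imori, Sato, Scaduto and Taniguchi describes $s^\sharp$ in terms of a new invariant $\tilde s$.

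**Theorem 1** ([DISST, Theorem 1.1]).

1. *The map $\tilde s:\mathcal C\to\mathbb Z$ is a homomorphism.*
2. *For every knot, $\tilde s(K)\le g_4(K)$.*
3. *For every positive torus knot, $\tilde s(T_{p,q})=(p-1)(q-1)/2$.*
4. *For every knot, $s^\sharp(K)=2\tilde s(K)-\tilde\varepsilon(K)$, where $\tilde\varepsilon(K)\in\{-1,0,1\}$.*

In [DISST], $\tilde\varepsilon$ is defined as $2\tilde s-s^\sharp$, so part 4 says that $|s^\sharp-2\tilde s|\le1$. They also answer a question of Gong.

**Theorem 2** ([DISST, Theorem 1.3]). *For all knots, $|s^\sharp(K\#K')-s^\sharp(K)-s^\sharp(K')|\le1$.*

The only previous proof I know is the one in [DISST]. It uses the $S^1$-equivariant theory of [DS1, DS2], in which reducible connections are retained. It develops "special cycles" in two models of the equivariant complex. It then follows them through reduced and unreduced deformations, tensor products, duals, and morphisms of arbitrary height.

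**What is new.** We give a different construction of the invariant and a shorter proof of both theorems.

Tie $K$ into one strand of the trivial 3-braid in $S^1\times S^2$. The instanton homology of the result, modulo torsion, is a lattice in a fixed two-dimensional vector space over $\mathbb Q((\lambda))$. The operator associated with $S^2$ forces this lattice to be $\lambda^{t(K)}$ times the standard one, for an integer $t(K)$.

Sections 3 and 4 prove Theorem 1 for $t$, and also Theorem 2. They use three lemmas about maps on homology. They need no reducible connections, equivariant complexes, Frøyshov invariants or connected sum theorem.

At most one homomorphism can satisfy part 4, so $t$ may serve as the definition of $\tilde s$. To obtain Theorem 1 for the original definition as well, Section 5 proves directly that $t=\tilde s$. Only that section involves the equivariant complex. No result of [DISST] is used anywhere. As in [DISST], part 3 uses Gong's estimate for quasipositive knots.

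**Credit.** Kronheimer and Mrowka suggested the trivial 3-braid as a way to define reduced homology in characteristic zero [KM6, §7.5]. They extracted concordance homomorphisms from rank-one modules in characteristic two in [KM5]. The use of immersed surfaces goes back to Kronheimer [K]. The auxiliary triple $\mathbf Z'$ below, and torus excision on it, come from Street [S] and Xie [X].

## 2. Standard facts

Let $R=\mathbb Q[[\lambda]]$ and let $F$ be its fraction field. As in [KM4], $R$ is the completion of $\mathbb Q[u^{\pm1}]$ at $u=1$, with $\lambda^2=u^{-1}(u-1)^2$. The symbol $\doteq$ means equality up to a unit of $R$. Thus $1-u^2\doteq\lambda$.

A *triple* $(Y,L,\omega)$ consists of a closed oriented 3-manifold, a link, and a 1-manifold with endpoints on the link. It is *admissible* if each component of $Y$ contains a closed oriented surface that either meets $L$ an odd number of times, or misses $L$ and meets $\omega$ an odd number of times. We *mark* some components of $L$ disjoint from $\omega$. Holonomy along the marked components defines a local system over $R$.

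We use three admissible triples, each with one marked component $\ell$.

- $\mathbf H=(S^3,\ell\sqcup H,\omega)$. Here $H=H_1\cup H_2$ is a Hopf link, $\omega$ is an arc joining its components, and $\ell$ is a split unknot.
- $\mathbf Z=(S^1\times S^2,\ S^1\times\{p_0,p_1,p_2\},\ \emptyset)$, with $\ell=S^1\times\{p_0\}$.
- $\mathbf Z'$ is the same pair as $\mathbf Z$, with $\omega=\{1\}\times w$ for an arc $w\subset S^2\setminus\{p_0\}$ from $p_1$ to $p_2$.

For $\mathbf Y\in\{\mathbf H,\mathbf Z,\mathbf Z'\}$, fix a small ball $B$ around a point of $\ell$, and regard knots as knotted arcs in $B$. Let $\mathbf Y(K)$ be the result of tying $K$ into $\ell$. Put
$$M_{\mathbf Y}(K)=I(\mathbf Y(K))/\text{torsion},$$
where $I$ is singular instanton homology with the above local coefficients. By definition, $I(\mathbf H(K))=I^\sharp(K)$.

A *local cobordism* $S:K\to K'$ is a connected oriented surface immersed in $[0,1]\times B$ with transverse double points, and equal to a product near $[0,1]\times\partial B$. Let $p(S)$ be its number of positive double points. A *strip* is a local cobordism of genus zero. Any two knots are joined by a strip, the trace of a sequence of crossing changes.

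**(I1) Functoriality** ([KM2]; [KM3, §§4–5]; [XZ, §3]). The group $I$ is the homology of a finite free, relatively $\mathbb Z/4$-graded complex over $R$. Setting $\lambda=0$ gives the ordinary rational complex. Disjoint unions give tensor products of complexes. Cobordisms of marked admissible triples induce homogeneous maps, compatible with composition up to units. Double points are handled by blowing up.

In particular, a local cobordism induces a map $M(S)$. Write $\Theta$ for the map induced by the standard embedded genus-one cobordism $U\to U$.

**(I2) Moves** ([KM2, Proposition 5.2]; [XZ, Proposition 3.1]). A positive twist move or a finger move on the marked surface multiplies the induced map by $1-u^2$. A negative twist move leaves it unchanged.

**(I3) Duality** (see [KM4, §3.2]). Reversing the orientation of the 3-manifold dualizes the complex. Reading a cobordism backwards, with the same orientation, transposes its map.

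**(I4) Torus excision** ([KM3, Theorem 5.6]; see [X, §3.1]). Take two admissible triples, each containing a separating torus that misses the link and meets $\omega$ once. Cut along the tori and reglue the pieces crosswise. The associated cobordism is a product away from the tori, and it induces an isomorphism on ordinary instanton homology.

This cobordism also induces an isomorphism over $R$. Indeed, its mapping cone is acyclic modulo $\lambda$, and hence acyclic by Nakayama's lemma.

**(I5) The unknot in $\mathbf H$** ([KM4, §4.1]; [G, §2]). We have $I(S^3,H,\omega)=R$ and $I^\sharp(U)=Ru_+\oplus Ru_-$, with generators in degrees differing by 2. The class $u_+$ is the image of $1$ under the birth of a disc. Moreover,
$$\Theta u_+\doteq u_-,\qquad \Theta u_-\doteq\lambda^2u_+ .$$

**(I6) The unknot in $\mathbf Z$ and $\mathbf Z'$** ([S]; [X, §3.1]). For each of these triples, the ordinary rational homology has dimension two, with generators in degrees differing by 2. The degree-2 operator $\mu=\mu^{\rm orb}(\{\mathrm{pt}\}\times S^2)$ has eigenvalues $\pm1$ on it. This operator is also defined with local coefficients [XZ, §3]. It commutes with the maps of local cobordisms, since the sphere can be chosen to miss $B$.

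Torsion over $R$ would produce ordinary homology in two adjacent degrees. So $I(\mathbf Z)$ and $I(\mathbf Z')$ are free of rank two. As $\mu$ is invertible modulo $\lambda$, it interchanges their homogeneous generators up to units.

**(I7) The invariant $s^\sharp$.** Let $S:U\to K$ be a strip, and let $\lambda^{m_\pm}$ be the largest power of $\lambda$ dividing $M(S)u_\pm$ in $M_{\mathbf H}(K)$. Then, by [G, §3.2],
$$s^\sharp_\pm(K)=p(S)-m_\pm,\qquad s^\sharp=s^\sharp_++s^\sharp_- .$$
One has $s^\sharp(-K)=-s^\sharp(K)$ and $s^\sharp(K)\le2g_4(K)$ [KM4, §3]. If $K$ is quasipositive, then $s^\sharp(K)\ge2g_4(K)-1$ [G, Proposition 1.8].

We do not use the claim in [KM4] that $s^\sharp$ equals Rasmussen's invariant, which Gong disproved.

## 3. The integer $t(K)$

For a local cobordism $S:K\to K'$, put
$$\phi_S=\lambda^{-p(S)}M(S):\ M_{\mathbf Y}(K)\otimes F\longrightarrow M_{\mathbf Y}(K')\otimes F .$$

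**Lemma 3.** *Up to a unit of $R$, the map $\phi_S$ depends only on the ends and the genus of $S$. If $S$ is a strip, then $\phi_S$ is invertible.*

*Proof.* The space $[0,1]\times B$ is contractible. So two local cobordisms with the same ends and genus are homotopic relative to the boundary. They are therefore related by isotopies, twist moves, finger moves and their inverses [FQ, Chapter 1]. By (I2), these moves preserve $\phi_S$ up to units.

In particular, every strip from a knot to itself has $\phi_S\doteq\mathrm{id}$. Hence strips in opposite directions give mutually inverse maps, up to units. ∎

Write $\phi_K=\phi_S$ for any strip $S:U\to K$, and define
$$L_{\mathbf Y}(K)=\phi_K^{-1}\big(M_{\mathbf Y}(K)\big)\ \subset\ M_{\mathbf Y}(U)\otimes F .$$
This is a graded $R$-lattice of full rank that depends only on $K$. We have $L_{\mathbf Y}(U)=M_{\mathbf Y}(U)$. The formula in (I7) says exactly that
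$$L_{\mathbf H}(K)=\lambda^{s^\sharp_+(K)}Ru_+\ \oplus\ \lambda^{s^\sharp_-(K)}Ru_- . \tag{1}$$
For the other two triples, a single exponent suffices.

**Lemma 4.** *For $\mathbf Y=\mathbf Z$ or $\mathbf Z'$, there is a unique integer $t_{\mathbf Y}(K)$ such that*
$$L_{\mathbf Y}(K)=\lambda^{t_{\mathbf Y}(K)}M_{\mathbf Y}(U).$$
*Moreover, $t_{\mathbf Y}(-K)=-t_{\mathbf Y}(K)$.*

*Proof.* Let $e_0,e_2$ be homogeneous generators of $M_{\mathbf Y}(U)$. The lattice is graded, so it equals $\lambda^aRe_0\oplus\lambda^bRe_2$ for some integers $a,b$. It is preserved by $\mu$, which interchanges $Re_0$ and $Re_2$. Hence $a=b$.

Thus, for a strip $S:U\to K$, the map $\phi_S$ is $\lambda^{-t_{\mathbf Y}(K)}$ times an isomorphism $M_{\mathbf Y}(U)\to M_{\mathbf Y}(K)$.

Reflection of $S^1$ identifies the orientation reversal of $\mathbf Y(K)$ with $\mathbf Y(-K)$. By (I3) and universal coefficients, $M_{\mathbf Y}(-K)$ is the dual of $M_{\mathbf Y}(K)$. Read backwards, $S$ is a strip $-K\to U$ with the same number of positive double points. Its normalized map is the transpose of $\phi_S$, so it is again $\lambda^{-t_{\mathbf Y}(K)}$ times an isomorphism of lattices. By Lemma 3 its inverse is $\phi_{-K}$, up to a unit. Hence $t_{\mathbf Y}(-K)=-t_{\mathbf Y}(K)$. ∎

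**Definition.** Set $t(K)=t_{\mathbf Z}(K)$.

## 4. Products and the proofs of the theorems

The triple $\mathbf Z'$ contains a three-punctured sphere, as $\mathbf Z$ does. It also contains an excision torus, as $\mathbf H$ does. This lets both theories act on it.

**Lemma 5.** *Let $(\mathbf A,\mathbf Y)$ be one of $(\mathbf Z,\mathbf Z)$, $(\mathbf Z,\mathbf Z')$, $(\mathbf H,\mathbf Z')$, $(\mathbf H,\mathbf H)$. There are homogeneous bilinear products*
$$M_{\mathbf A}(K)\times M_{\mathbf Y}(K')\to M_{\mathbf Y}(K\#K'),\qquad(a,m)\mapsto a\cdot m,$$
*with the following properties.*

*(a) For local cobordisms $S,S'$, let $S\#S'$ be obtained by placing them side by side along $\ell$. Then, as bilinear maps,*
$$M(S\#S')(a\cdot m)\doteq M(S)a\cdot M(S')m .$$

*(b) Multiplication by some $e\in M_{\mathbf A}(U)$ is an automorphism of $M_{\mathbf Y}(U)$. If $\mathbf A=\mathbf H$, one can take $e=u_+$.*

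*Proof.* In each case we give a cobordism with incoming ends $\mathbf A$ and $\mathbf Y$ whose marked surface is a pair of pants. Choose disjoint arcs on this surface from the two incoming circles to the outgoing circle. Each arc has a neighbourhood $[0,1]\times(B,U)$. Replace these by $[0,1]\times(B,K)$ and $[0,1]\times(B,K')$.

The resulting cobordism defines the product. Sliding $S$ and $S'$ along the two neighbourhoods proves (a). It remains to give the cobordisms and check (b).

*The case $\mathbf A=\mathbf Z$.* Let $P$ be a pair of pants, and take
$$(P\times S^2,\ P\times\{p_0,p_1,p_2\}),$$
with $P\times\{p_0\}$ marked. If $\mathbf Y=\mathbf Z'$, take $\omega=\gamma\times w$, where $\gamma\subset P$ is an arc from the second incoming circle to the outgoing circle.

Let $e$ be the relative invariant of $D^2\times(S^2,\{p_0,p_1,p_2\})$. Capping off the first incoming end with this piece gives a product cobordism. This proves (b).

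*The case $\mathbf A=\mathbf H$.* The exterior $V$ of $H_1$ is a solid torus with core $H_2$. It meets $\omega$ in a radial arc and contains the marked unknot in a ball. In $\mathbf Y$, let $V'$ be a tubular neighbourhood of a component containing an endpoint of $\omega$. It too meets $\omega$ in a radial arc.

Exchanging $V$ and $V'$ is an excision as in (I4). It gives a cobordism
$$\mathbf H\sqcup\mathbf Y\ \longrightarrow\ (S^3,H,\omega)\ \sqcup\ (\mathbf Y\text{ with an extra split marked unknot}).$$
Follow it by a band joining the extra unknot to $\ell$. The outgoing end $(S^3,H,\omega)$ contributes only a tensor factor $R$.

To multiply by $u_+$, precompose with the birth of a disc. This disc slides through the excision cobordism and cancels the band. What remains is an excision cobordism from $(S^3,H,\omega)\sqcup\mathbf Y$ to itself. It induces an isomorphism by (I4). ∎

Applied to strips, (a) gives $\phi_{K\#K'}(a\cdot m)\doteq\phi_K(a)\cdot\phi_{K'}(m)$. Therefore
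$$L_{\mathbf A}(K)\cdot L_{\mathbf Y}(K')\ \subset\ L_{\mathbf Y}(K\#K'). \tag{2}$$
Both theorems come from this inclusion.

### Proof of Theorem 1 for $t$

**Additivity.** Take $\mathbf A=\mathbf Z$ in (2). Since $\lambda^{t(K)}e\in L_{\mathbf Z}(K)$, property (b) gives
$$t_{\mathbf Y}(K\#K')\le t(K)+t_{\mathbf Y}(K')\qquad(\mathbf Y=\mathbf Z,\mathbf Z').$$
Replacing both knots by their inverses gives the opposite inequality, by Lemma 4. So equality holds. The case $\mathbf Y=\mathbf Z$ says that $t$ is additive. The case $\mathbf Y=\mathbf Z'$, $K'=U$ says that $t_{\mathbf Z'}=t$.

**Comparison with $s^\sharp$.** Take $(\mathbf A,\mathbf Y)=(\mathbf H,\mathbf Z')$ and $K'=U$. Write $M=M_{\mathbf Z'}(U)$. By Lemma 5 and (I5),
$$u_+\cdot M=M,\qquad u_-\cdot M=\Theta M .$$
Also $\Theta^2(u_+\cdot m)\doteq(\Theta^2u_+)\cdot m\doteq\lambda^2u_+\cdot m$, so $\Theta^2\doteq\lambda^2$ on $M$.

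Now (1) and (2) give
$$\lambda^{s^\sharp_+(K)}M\subset\lambda^{t(K)}M,\qquad \lambda^{s^\sharp_-(K)}\Theta M\subset\lambda^{t(K)}M .$$
The first inclusion says that $t\le s^\sharp_+$. The second says that $\lambda^{s^\sharp_--t}\Theta$ preserves $M$. Its square is $\lambda^{2(s^\sharp_--t+1)}$ up to a unit, and it also preserves $M$. Hence $t\le s^\sharp_-+1$.

Adding the two inequalities gives $2t\le s^\sharp+1$. Applying this to $-K$ as well, we obtain part 4:
$$|s^\sharp(K)-2t(K)|\le1 . \tag{3}$$

**The genus bound.** By (3) and (I7), $2t\le2g_4+1$. Since $t$ is an integer, $t\le g_4$. This is part 2. Applied to $K$ and $-K$, it shows that $t$ vanishes on slice knots. With additivity, this proves part 1.

**Torus knots.** Let $K$ be quasipositive. Then $K\#K$ is quasipositive and $g_4(K\#K)=2g_4(K)$ [R]. By (3) and (I7),
$$4t(K)=2t(K\#K)\ \ge\ s^\sharp(K\#K)-1\ \ge\ 4g_4(K)-2 .$$
Integrality and part 2 give $t(K)=g_4(K)$. Positive torus knots are quasipositive, and $g_4(T_{p,q})=(p-1)(q-1)/2$ [KM1]. This proves part 3. ∎

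### Proof of Theorem 2

Take $\mathbf A=\mathbf Y=\mathbf H$. By (b), both $u_+\cdot u_+$ and $u_+\cdot u_-\doteq\Theta(u_+\cdot u_+)$ are homogeneous elements not divisible by $\lambda$. By (I5), this forces $u_+\cdot u_+\doteq u_+$. Property (a) then gives
$$u_+\cdot u_-\doteq u_-\cdot u_+\doteq u_-,\qquad u_-\cdot u_-\doteq\lambda^2u_+ .$$

Write $a_\pm=s^\sharp_\pm(K)$ and $b_\pm=s^\sharp_\pm(K')$. By (1) and (2),
$$s^\sharp_+(K\#K')\le\min(a_++b_+,\ a_-+b_-+2),$$
$$s^\sharp_-(K\#K')\le\min(a_++b_-,\ a_-+b_+).$$
Bound each minimum by the average of its two entries, and add. This gives
$$s^\sharp(K\#K')\le s^\sharp(K)+s^\sharp(K')+1 .$$
Replacing both knots by their inverses gives the other inequality. ∎

## 5. Agreement with the original definition

We now prove that $t$ equals the invariant $\tilde s$ of [DISST, Definition 4.1]. That definition is phrased in terms of the equivariant complex, so we recall four earlier results of Daemi and Scaduto. Their variable $T$ satisfies $u=T^2$, so $\lambda=T-T^{-1}$. We normalize the signature by $\sigma(T_{2,3})=-2$.

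**(E1)** ([DS1, §§4, 6, 7].) A knot has a finite free $\mathbb Z/4$-graded complex $\widehat C(K)$ over $R[x]$, where $x$ has grading $-2$ and $\widehat C(U)=R[x]$. There is a graded identification
$$\iota:H\big(\widehat C(K)\otimes_{R[x]}F((x^{-1}))\big)\cong F((x^{-1})).$$
There is a homotopy equivalence $\widehat C(K)\otimes_{R[x]}\widehat C(K')\simeq\widehat C(K\#K')$. Under it, the leading terms of $\iota$ multiply, up to a unit of $R$.

**(E2)** ([DS2, Theorem 7].) The least $x$-degree of a nonzero element of $\iota\big(H(\widehat C(K)\otimes_RF)\big)$ is $\sigma(K)/2$. Equivalently, the Frøyshov invariant is $-\sigma(K)/2$.

**(E3)** ([DS1, §§2–4, 7].) Consider an embedded, oriented, null-homologous genus-$g$ cobordism $K\to K'$ in $[0,1]\times S^3$ or its blow-up. Suppose $2g=\sigma(K)-\sigma(K')$, so that its branched double cover is negative definite. It induces a homogeneous $R[x]$-linear chain map that multiplies $\iota$ by $1+O(x^{-1})$.

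**(E4)** ([DS1, §8.3, Proposition 8.20].) There is a homogeneous isomorphism
$$I^\sharp(K)\cong H\big(\widehat C(K)/(x^2-4\lambda^2)\big),$$
natural for the cobordisms in (E3). For the unknot, it identifies $u_+,u_-$ with $1,x$ up to units.

**The definition of $\tilde s$.** The ring $F[x]$ is a principal ideal domain. By (E1), $H(\widehat C(K)\otimes_RF)$ modulo torsion is free of rank one over it. Let $\xi_K$ be the unique generator for which $\iota(\xi_K)$ is monic. By (E2), its leading term is $x^{\sigma(K)/2}$. The class $\xi_K$ is homogeneous, because the homogeneous component carrying that leading term is also a monic generator.

Put $q=x^2-4\lambda^2$, and let $Q$ be the torsion submodule just discarded. By (E4) and universal coefficients,
$$\dim_F\big(I^\sharp(K)\otimes F\big)=2+2\dim_F(Q/qQ).$$
The left side is 2 by Lemma 3, so $q$ acts invertibly on $Q$. It follows that $\xi_K$ and $x\xi_K$ give a well-defined basis of $I^\sharp(K)\otimes F$. Likewise, if
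$$N(K)=H\big(\widehat C(K)/(x+2\lambda)\big)\big/R\text{-torsion},$$
then $\xi_K$ gives a basis of $N(K)\otimes F$.

In this notation, the special class $\tilde\xi(\lambda^n)$ of [DISST] is $\lambda^n\xi_K$. Their $\tilde s(K)$ is the least value of $n-m$ for which this class is divisible by $\lambda^m$. Torsion does not affect that minimum, since $n$ and $m$ can be increased together. Their definition therefore reads
$$N(K)=\lambda^{\tilde s(K)}R\,\xi_K . \tag{4}$$

The map of a cobordism as in (E3) sends $\xi_K$ to $\xi_{K'}$ times a monic polynomial of degree $g$. For $g\le1$, homogeneity determines this polynomial:
$$\xi_K\longmapsto x^g\xi_{K'} . \tag{5}$$

**Lemma 6.** *In $I^\sharp(K)\otimes F$ we have $\xi_K\doteq\phi_K(u_+)$ and $x\xi_K\doteq\phi_K(u_-)$.*

*Proof.* The statement holds for $U$. Let $K_+$ and $K_-$ differ at one crossing, positive in $K_+$. It suffices to show that the statement holds for one of these knots if and only if it holds for the other. Recall that $\sigma(K_-)-\sigma(K_+)$ is $0$ or $2$.

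Suppose the signatures agree. The trace $K_+\to K_-$ has one negative double point, and its blow-up satisfies (E3) with $g=0$. The induced map $f$ is invertible over $F$. It satisfies $f\phi_{K_+}\doteq\phi_{K_-}$ by Lemma 3. By (5), it carries $(\xi_{K_+},x\xi_{K_+})$ to $(\xi_{K_-},x\xi_{K_-})$. This proves the equivalence.

Suppose the signatures differ. Resolving the double point of the trace $K_-\to K_+$ gives an embedded genus-one cobordism satisfying (E3). By Lemma 3 its map satisfies $f\phi_{K_-}\doteq\phi_{K_+}\Theta$, so it is invertible over $F$. Up to units, it acts by
$$(\phi_{K_-}u_+,\ \phi_{K_-}u_-)\mapsto(\phi_{K_+}u_-,\ \lambda^2\phi_{K_+}u_+),$$
$$(\xi_{K_-},\ x\xi_{K_-})\mapsto(x\xi_{K_+},\ \lambda^2\xi_{K_+}).$$
Again the two statements are equivalent. ∎

**Proposition 7.** *For every knot, $\tilde s(K)=t(K)$.*

*Proof.* By (E1) and the Künneth theorem over $F[x]$, we have $\xi_{K\#K'}\doteq\xi_K\otimes\xi_{K'}$. By the Künneth theorem over $R$, we have $N(K\#K')=N(K)\otimes N(K')$. So $\tilde s$ is additive, by (4).

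By Lemma 6 and (1), the classes $\lambda^{s^\sharp_+}\xi_K$ and $\lambda^{s^\sharp_-}x\xi_K$ lie in $M_{\mathbf H}(K)$. Setting $x=-2\lambda$ maps them into $N(K)$. Hence $\tilde s\le s^\sharp_+$ and $\tilde s\le s^\sharp_-+1$. With (3), this gives $\tilde s\le t+1$. Both invariants are additive, so passing to large multiples of $K$ gives $\tilde s\le t$.

Finally, apply (4) and (5) to a concordance $K\#(-K)\to U$. This gives $\tilde s(K\#(-K))\ge0$. Therefore
$$0\le\tilde s(K)+\tilde s(-K)\le t(K)+t(-K)=0,$$
and so $\tilde s(K)=t(K)$. ∎

Together with Section 4, this proves Theorem 1 for the invariants $\tilde s$ and $\tilde\varepsilon$ as originally defined.
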